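\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\op}{{\mathrm{op}}}
\newcommand{\Rex}{\operatorname{Rex}}
\newcommand{\Lex}{\operatorname{Lex}}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\title[The tensor products of Deligne and Kelly]{An elementary comparison
  of the tensor products of Deligne and Kelly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  A theorem of L\'opez Franco says that two small abelian categories
  have a Deligne tensor product if and only if their tensor product as
  finitely cocomplete categories is abelian, and that the two products
  then agree. We give a short proof, over any commutative ring, that
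  uses only images in abelian categories and the Yoneda lemma.
\end{abstract}
\keywords{Deligne tensor product, Kelly tensor product, abelian category}
\maketitle

\section{Introduction}

The tensor product of abelian categories introduced in \cite{Deligne}
is now a standard tool in the study of tensor categories and their
modules \cite{CEOP,DSPS}. It is specified by a universal property. Fix
a commutative ring $k$, over which all categories and functors will be
linear. We write $\Rex[D,C]$ for the category of right exact functors
$D\to C$, and $\Rex[A,B;C]$ for that of functors $A\otimes B\to C$
(that is, bilinear functors on $A\times B$) right exact in each
variable.

\begin{df}[\cite{Deligne}]\label{df:deligne}
  Let $A,B$ be small abelian categories. A \emph{Deligne tensor
  product} of $A,B$ consists of an abelian category $D=A\bullet B$ and
  a functor $\chi\in\Rex[A,B;D]$ such that
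  \begin{equation}\label{eq:res}
    \chi^*_C:\Rex[D,C]\longrightarrow\Rex[A,B;C],\qquad G\mapsto G\chi
  \end{equation}
  is an equivalence for every abelian category $C$.
\end{df}

If $D$ and $C$ are only required to be finitely cocomplete, the same
words define Kelly's tensor product $A\boxtimes B$, which always exists
\cite{Kelly,KellyFL}. The relationship between the two was settled by
L\'opez Franco.

\begin{thm}[\cite{LF}]\label{thm:main}
  For small abelian categories $A,B$, the following conditions are
  equivalent.
  \begin{enumerate}
  \item\label{it:exists} The Deligne tensor product $A\bullet B$ exists.
  \item\label{it:abelian} The category $A\boxtimes B$ is abelian.
  \end{enumerate}
  When they hold, there is an equivalence $A\boxtimes B\simeq A\bullet B$
  that commutes up to isomorphism with the universal functors from
  $A\otimes B$.
\end{thm}

The substance lies in passing from \eqref{it:exists} to
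\eqref{it:abelian}, since the universal property of $A\bullet B$ cannot
be applied to $A\boxtimes B$ before the latter is known to be abelian.
Let $V$ be the category of $k$-modules. The proof in \cite{LF} first
shows that the category $L=\Lex[A^\op,B^\op;V]$ of presheaves left
exact in each variable is abelian, by building an exact reflection onto
it out of Gabriel's theorem on left exact functors \cite{Gabriel}. It
then identifies $L$ with the ind-completions of both products, and
recovers these as the finitely presentable objects of $L$. Linear
Grothendieck topologies give another way to see that $L$ is abelian; see
\cite{Schappi} when $k$ is a field and \cite{LRS} in general.

The closest earlier work on a different universal problem concerns
right abelian envelopes of exact categories. Bodzenta and Bondal
\cite[Lemma~4.5]{BB} show that such an envelope, if it exists, is the
category of finitely presentable objects in a category of left exact
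presheaves, and Nordskova \cite{Nordskova} goes on to prove an analogue
of Theorem~\ref{thm:main}. The counterpart of their result for tensor
products can be reached by putting $C=V^\op$ in \eqref{eq:res}, which
gives $\Lex[D^\op,V]\simeq L$, and then invoking Gabriel--Ulmer duality
\cite{GU} and Kelly's description of $A\boxtimes B$ inside $L$. We also
test against $V^\op$, and make no claim to that idea.

The proof given here needs no reflection or sheafification, no
ind-completions, no finitely presentable objects and no construction of
$A\boxtimes B$. We check directly that $A\bullet B$ has Kelly's
universal property, by applying Definition~\ref{df:deligne} twice. The
test category $V^\op$ shows that each object of $A\bullet B$ is a
cokernel of an arrow between finite sums of objects $\chi(a,b)$. The
test category $[C,V]^\op$ then extends the universal property to any
small finitely cocomplete $C$. Both devices are classical: the first is
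a form of the trace of a family of objects, and the second is the dual
Yoneda embedding, for which see \cite{Freyd}. What is offered as new is
the observation that together they prove the theorem.

Section~\ref{sec:background} fixes conventions and recalls the
embedding. Section~\ref{sec:pres} produces the presentations by
cokernels. Section~\ref{sec:comparison} deduces Theorem~\ref{thm:main},
and ends with some variants to which the same proof applies.

\section{Background}\label{sec:background}

Our categories have small hom-modules, and we call a category
\emph{small} if it has only a set of isomorphism classes of objects. As
in \cite{LF}, the test category $C$ of Definition~\ref{df:deligne} may
be large. Remark~\ref{rmk:size} shows that nothing changes if only small
categories are admitted.

\subsection{Right exact functors}

A linear category is finitely cocomplete when it has finite direct sums
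and cokernels. Linear functors preserve finite direct sums, so such a
functor is right exact when it preserves cokernels. A right exact
functor $D\to V^\op$ is the same as a \emph{left exact} presheaf
$P:D^\op\to V$, namely one for which
\[
  0\longrightarrow P(e'')\xrightarrow{P(p)}P(e)\xrightarrow{P(u)}P(e')
\]
is exact whenever $p:e\to e''$ is a cokernel of $u:e'\to e$.
Representable presheaves are left exact by the definition of a cokernel.

Suppose that $C$ is a full subcategory of a finitely cocomplete category
$E$, closed under finite direct sums and cokernels. The inclusion
preserves and reflects cokernels. Hence
\begin{equation}\label{eq:sub}
  \Rex[D,C]\subset\Rex[D,E]
  \qquad\text{and}\qquad
  \Rex[A,B;C]\subset\Rex[A,B;E]
\end{equation}
are the full subcategories formed by the functors with values in $C$.

\begin{lemma}\label{l:yoneda}
  Every small finitely cocomplete category $C$ is equivalent to a full
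  subcategory of an abelian category $E$ that is closed under
  isomorphisms, finite direct sums and cokernels.
\end{lemma}
\begin{proof}
  The category $[C,V]$ of linear functors is abelian, with kernels and
  cokernels computed pointwise, so $E=[C,V]^\op$ is abelian. The functor
  $C\to E$ given by $c\mapsto C(c,-)$ is fully faithful by the Yoneda
  lemma. It is right exact because each $C(-,c')$ is left exact. Its
  essential image is the required subcategory.
\end{proof}

\subsection{Kelly's tensor product}\label{sec:kelly}

A \emph{Kelly tensor product} of $A,B$ is a finitely cocomplete
category $D=A\boxtimes B$ with a functor $\chi\in\Rex[A,B;D]$ such that
\eqref{eq:res} is an equivalence for every finitely cocomplete $C$. Any
two small finitely cocomplete categories have one, and it is small
\cite[Section~6.5]{Kelly}. We quote this only to give a meaning to the
symbol $A\boxtimes B$ in Theorem~\ref{thm:main}.

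Uniqueness holds for the usual reason. Given two Kelly tensor products
$(D,\chi)$ and $(D',\chi')$, there are right exact functors $F:D\to D'$
and $G:D'\to D$ with $F\chi\cong\chi'$ and $G\chi'\cong\chi$. Full
faithfulness of \eqref{eq:res} then gives $GF\cong1$ and $FG\cong1$.

\section{Presentations in Deligne's tensor product}\label{sec:pres}

Let $\chi:A\otimes B\to D$ be a Deligne tensor product, and let
$S\subset D$ be the full subcategory of finite direct sums of objects
$\chi(a,b)$, the empty sum included. We would like to form the sum of
the images of all arrows from objects of $S$ to a given object $d$. This
sum is not known in advance to exist in $D$, so we form it among
presheaves.

\begin{lemma}\label{l:pres}
  Every object $d$ of $D$ fits in an exact sequence $s'\to s\to d\to0$
  with $s,s'\in S$. In particular $D$ is small.
\end{lemma}
\begin{proof}
  For $e\in D$ put
  \[
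    P(e)=\{\,g:e\to d\mid \im g\subset\im f
    \text{ for some $s\in S$ and $f:s\to d$}\,\}.
  \]
  This set contains $0$. If $\im g\subset\im f$ and
  $\im g'\subset\im f'$, every linear combination of $g,g'$ has its
  image in that of $(f,f'):s\oplus s'\to d$. Moreover
  $\im(gu)\subset\im g$ for any $u:e'\to e$. Thus $P$ is a linear
  subfunctor of $D(-,d)$.

  The presheaf $P$ is left exact. Indeed, let $p:e\to e''$ be a cokernel
  of $u:e'\to e$, and let $g\in P(e)$ satisfy $gu=0$. Then $g=hp$ for a
  unique $h:e''\to d$. As $p$ is an epimorphism, $\im h=\im g$, and so
  $h\in P(e'')$.

  The inclusion $P\subset D(-,d)$ is therefore an arrow of
  $\Rex[D,V^\op]$, with its direction reversed. It is an equality at
  each $\chi(a,b)$, where one may take $f=g$. Since $V^\op$ is abelian,
  $\chi^*_{V^\op}$ is an equivalence and so reflects isomorphisms. We
  conclude that $P=D(-,d)$. In particular $1_d\in P(d)$, which says that
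  there is an epimorphism $s\to d$ with $s\in S$. Applying the same
  conclusion to the kernel of $s\to d$ gives $s'$.

  Finally, $S$ is small, so its arrows have only a set of cokernels up
  to isomorphism.
\end{proof}

\section{Comparison of the two tensor products}\label{sec:comparison}

\begin{prop}\label{prop:kelly}
  Every Deligne tensor product $\chi:A\otimes B\to D$ is a Kelly tensor
  product.
\end{prop}
\begin{proof}
  Let $C$ be finitely cocomplete; we must show that $\chi^*_C$ is fully
  faithful and essentially surjective. Since $D$ and $A\otimes B$ are
  small, any two functors from these categories to $C$ take values in a
  small full subcategory closed under finite direct sums and cokernels:
  adjoin sums and cokernels to their values, and repeat countably many
  times. By \eqref{eq:sub} we may thus assume that $C$ is small, and
  then that $C\subset E$ is as in Lemma~\ref{l:yoneda}.

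  As $E$ is abelian, $\chi^*_E$ is an equivalence, and $\chi^*_C$ is its
  restriction to the full subcategories \eqref{eq:sub}. Hence $\chi^*_C$
  is fully faithful. Given $F\in\Rex[A,B;C]$, choose a right exact
  $G:D\to E$ with $G\chi\cong F$. Then $G$ sends each $\chi(a,b)$ into
  $C$, and therefore sends $S$ into $C$. By Lemma~\ref{l:pres}, every
  $Gd$ is the cokernel of an arrow $Gs'\to Gs$ with $s,s'\in S$, so it
  also lies in $C$. Thus $G\in\Rex[D,C]$, and $\chi^*_C$ is essentially
  surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If $A\bullet B$ exists, Proposition~\ref{prop:kelly} and the
  uniqueness in Section~\ref{sec:kelly} give an equivalence
  $A\boxtimes B\simeq A\bullet B$ compatible with the universal
  functors. In particular $A\boxtimes B$ is abelian. If $A\boxtimes B$
  is abelian, it satisfies Definition~\ref{df:deligne}, because abelian
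  categories are finitely cocomplete.
\end{proof}

\subsection{Variants}

The remarks below are not needed for the theorem as stated.

\begin{rmk}\label{rmk:size}
  Suppose that in Definition~\ref{df:deligne} both $D$ and $C$ are
  required to be small. For an infinite cardinal $\kappa$, the modules
  with at most $\kappa$ elements form a small abelian category
  $V_\kappa$, closed in $V$ under submodules, quotients and finite sums.
  Replace $V$ by $V_\kappa$ in the proofs of Lemmas~\ref{l:yoneda}
  and~\ref{l:pres}, with $\kappa$ bounding the hom-modules of $C$ and of
  $D$ respectively. The two test categories become $[C,V_\kappa]^\op$
  and $V_\kappa^\op$, which are small, and the arguments are otherwise
  unchanged. So Theorem~\ref{thm:main} also holds under this convention.
\end{rmk}

\begin{rmk}\label{rmk:general}
  We never used that $A$ and $B$ are abelian. Apart from the smallness
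  of $A\otimes B$, we used two facts about the categories
  $\Rex[A,B;C]$: an arrow with invertible components is invertible, and
  the description \eqref{eq:sub} holds. Both remain true in each of the
  following settings, and hence so does Proposition~\ref{prop:kelly}: an
  abelian category that is universal among abelian categories is
  universal among finitely cocomplete ones.
  \begin{enumerate}
  \item Functors right exact in each variable on a finite family of
    small finitely cocomplete categories.
  \item Balanced functors, right exact in each variable, on a pair of
    small abelian module categories over a linear monoidal category. For
    finite module categories over a finite tensor category, the
    agreement of the balanced Deligne and Kelly products is obtained in
    \cite[Remark~3.4]{DSPS} from an explicit construction.
  \item Functors on a small exact category that send conflations to
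    cokernel sequences. This is the setting of the right abelian
    envelopes of \cite{BB,Nordskova}.
  \end{enumerate}
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BB}
A.~Bodzenta and A.~Bondal.
Abelian envelopes of exact categories and highest weight categories.
arXiv:2012.15707.

\bibitem{CEOP}
K.~Coulembier, P.~Etingof, V.~Ostrik, and B.~Pauwels.
Monoidal abelian envelopes with a quotient property.
\emph{J. Reine Angew. Math.}, 794:179--214, 2023.

\bibitem{Deligne}
P.~Deligne.
Cat\'egories tannakiennes.
In \emph{The Grothendieck Festschrift, Vol.~II}, Progr. Math. 87,
pages 111--195. Birkh\"auser, 1990.

\bibitem{DSPS}
C.~L. Douglas, C.~Schommer-Pries, and N.~Snyder.
The balanced tensor product of module categories.
\emph{Kyoto J. Math.}, 59(1):167--179, 2019. arXiv:1406.4204.

\bibitem{Freyd}
P.~Freyd.
\emph{Abelian Categories}.
Harper \& Row, 1964.

\bibitem{Gabriel}
P.~Gabriel.
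Des cat\'egories ab\'eliennes.
\emph{Bull. Soc. Math. France}, 90:323--448, 1962.

\bibitem{GU}
P.~Gabriel and F.~Ulmer.
\emph{Lokal pr\"asentierbare Kategorien}.
Lecture Notes in Math. 221. Springer, 1971.

\bibitem{Kelly}
G.~M. Kelly.
\emph{Basic Concepts of Enriched Category Theory}.
London Math. Soc. Lecture Note Ser. 64. Cambridge University Press, 1982.

\bibitem{KellyFL}
G.~M. Kelly.
Structures defined by finite limits in the enriched context, I.
\emph{Cahiers Topologie G\'eom. Diff\'erentielle}, 23(1):3--42, 1982.

\bibitem{LF}
I.~L\'opez Franco.
Tensor products of finitely cocomplete and abelian categories.
\emph{J. Algebra}, 396:207--219, 2013. arXiv:1212.1545.

\bibitem{LRS}
W.~Lowen, J.~Ramos Gonz\'alez, and B.~Shoikhet.
On the tensor product of linear sites and Grothendieck categories.
arXiv:1607.03608.

\bibitem{Nordskova}
A.~Nordskova.
A note on abelian envelopes.
arXiv:2410.02019.

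\bibitem{Schappi}
D.~Sch\"appi.
Ind-abelian categories and quasi-coherent sheaves.
arXiv:1211.3678.

\end{thebibliography}
\end{document}
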